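\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bom}{\overline\Omega}
\newcommand{\calL}{\mathcal L}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks

\title[Singular Abreu equations on convex domains]{The sharp range of solvability for singular Abreu equations on smooth convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the second boundary value problem for the Abreu equation with right hand side $-\gamma\dv(|Du|^{q-2}Du)+Q(x,u)$ on smooth bounded convex domains in all dimensions. The domain need not be uniformly convex. Instead, the boundary values of $u$ are assumed to have a uniformly convex extension, which is necessary. For $\gamma>0$, solutions exist for all $q>0$, although the Lagrangian is neither convex nor Lipschitz when $q<1$. For $\gamma<0$, they exist for $0<q<\min\{n,k+2\}$, where $k$ is the least number of positive principal curvatures of the boundary. Both ranges are sharp, endpoints included. For non-integer $q$ and smooth data, the solutions are $C^{2+q}$ up to the boundary, and this exponent is optimal.
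\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular Abreu equations}
The subject of this paper is the second boundary value problem
\begin{equation}\label{Abreu}
\left\{
\begin{alignedat}{2}
U^{ij}D_{ij}w&=-\gamma\dv(|Du|^{q-2}Du)+Q(x,u)\quad&&\text{in }\Omega,\\
w&=(\det D^2u)^{-1}&&\text{in }\Omega,\\
u&=\varphi&&\text{on }\p\Omega,\\
w&=\psi&&\text{on }\p\Omega,
\end{alignedat}
\right.
\end{equation}
for a uniformly convex function $u$ on a bounded, smooth, convex domain $\Omega\subset\R^n$, $n\ge2$. Here $(U^{ij})$ is the cofactor matrix of $D^2u$, and $\gamma\neq0$ and $q$ are real constants. When $Q=F^0_z$, the equation is the Euler--Lagrange equation of
\[
\int_\Omega\Big(\frac\gamma q|Du|^q+F^0(x,u)-\log\det D^2u\Big)\,dx.
\]
The operator on the left of \eqref{Abreu} comes from Abreu's work on toric K\"ahler metrics \cite{Ab}. Right hand sides containing $D^2u$ were introduced by Le \cite{Le2} in order to approximate variational problems with a convexity constraint, such as the Rochet--Chon\'e model \cite{RC}.

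For right hand sides depending only on $x$, the second boundary value problem for Abreu and affine mean curvature equations was solved in \cite{TW1,CW,Le1}, among other works. For $\gamma>0$ and $n=2$, Le \cite{Le2} treated \eqref{Abreu} with $q\ge2$ and $Q=0$. Le and Zhou \cite[Theorem 1.1]{LZ} reached all $q>1$ in the plane, assuming
\begin{equation}\label{LZcond}
Q(x,z)\le\omega(|z|),\qquad -Q(x,z)(z-\tilde z)\le\omega(|\tilde z|)
\end{equation}
for an increasing function $\omega$. Their solutions are in $C^{4,\beta}(\bom)$ if $q\geq 2$ and in $C^{3,\beta}(\bom)$ if $1<q<2$, for some $\beta>0$. Kim, Le, Wang and Zhou \cite{KLWZ} obtained solvability in all dimensions for $q>1$ and $Q\le0$. They allow any convex function in $W^{2,r}_{\rm loc}(\R^n)$, $r>n$, in place of $|p|^q/q$, and further lower order terms when $q=2$. For $1<q<2$ their solutions are in $C^{3,\beta}(\bom)$ for all $\beta<q-1$. More recently, H\"older estimates for the linearized Monge--Amp\`ere equation have been proved in all dimensions when the right hand side is the divergence of a bounded vector field. See \cite{CWZ,GL} for a divergence of one sign, with applications to singular Abreu equations, and \cite{CGLWZ} for the general case. The sign $\gamma<0$ was studied in \cite{Le3} for radial solutions on a ball, where $q=n$ appears as a critical exponent.

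To our knowledge, all earlier existence theorems for \eqref{Abreu} require $\Omega$ to be uniformly convex. None covers $q<1$, where the field $|Du|^{q-2}Du$ is unbounded and its divergence need not have a sign. We remove the assumption on $\Omega$, and we find the full range of $q$ for both signs of $\gamma$.

\subsection{Solvability of the second boundary value problem}
We call $u\in C^2(\bom)$ uniformly convex if $D^2u>0$ on $\bom$, and we write $(u^{ij})=(D^2u)^{-1}$. Such a function has at most one critical point. Recall that $U^{ij}D_{ij}w=D_{ij}u^{ij}$. By a \emph{solution} of \eqref{Abreu} we mean a uniformly convex $u\in C^2(\bom)$ which is $C^4$ in $\Omega\cap\{Du\ne0\}$, takes the two boundary values, and satisfies
\begin{equation}\label{weak}
\int_\Omega u^{ij}D_{ij}\phi\,dx=\int_\Omega\big(\gamma|Du|^{q-2}Du\cdot D\phi+Q(x,u)\phi\big)\,dx
\end{equation}
for every $\phi\in C_c^\infty(\Omega)$ for which the right hand side converges absolutely. If $q>1-n$, these are all test functions.

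We assume that $Q\in C^\infty(\bom\times\R)$ satisfies
\begin{equation}\label{Qcond}
\limsup_{z\to-\infty}\ |z|^{1-n}\max_{x\in\bom}Q(x,z)\le0.
\end{equation}
This follows from \eqref{LZcond} with $\tilde z=0$, and it also holds whenever $Q$ is bounded above. Let $\II\geq0$ be the second fundamental form of $\p\Omega$, and set
\[
k(\Omega)=\min_{\p\Omega}\operatorname{rank}\II,\qquad q_*(\Omega)=\min\{n,\,k(\Omega)+2\}.
\]
For non-integer $s>0$, we write $C^s$ for $C^{\lfloor s\rfloor,s-\lfloor s\rfloor}$.

\begin{thm}[Solvability on smooth convex domains]\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded, smooth, convex domain. Let $\varphi\in C^5(\bom)$ be uniformly convex, let $\psi\in C^3(\bom)$ be positive on $\p\Omega$, and assume \eqref{Qcond}. Suppose that either
\[
\gamma>0\ \text{ and }\ q>0,\qquad\text{or}\qquad\gamma<0\ \text{ and }\ 0<q<q_*(\Omega).
\]
Then \eqref{Abreu} has a solution $u$ such that
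\[
\|u\|_{C^{2+s}(\bom)}\le C(n,s,q,\gamma,\Omega,Q,\varphi,\psi)
\]
for every non-integer $s\in(0,3)$ with $s\le q$. The restriction $s\le q$ can be dropped if $q$ is an even integer. The restriction $s<3$ can be dropped if $\varphi$ and $\psi$ are smooth.
\end{thm}

Only the boundary values of $\varphi$ enter \eqref{Abreu}. If $\Omega$ is uniformly convex, any $\varphi$ becomes uniformly convex after adding a large multiple of a uniformly convex defining function. Thus Theorem \ref{main} contains \cite[Theorem 1.1]{LZ}, and gives $\beta=q-1$ there when $1<q<2$.

On a general convex domain, the existence of a uniformly convex $C^5$ extension of $\varphi|_{\p\Omega}$ is necessary. Indeed, if $u$ is a solution, we obtain such an extension by approximating $u-\varphi$ in $C^2(\bom)$ by smooth functions vanishing on $\p\Omega$. So, in the stated range of $\gamma$ and $q$, \emph{problem \eqref{Abreu} is solvable if and only if this extension exists}. For the Monge--Amp\`ere equation, the idea of replacing curvature assumptions by a subsolution is well known; see Guan \cite{G}. Here $\varphi$ need not satisfy any inequality involving $\psi$ or $Q$.

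Theorem \ref{main} is proved in Section \ref{existsect}, as a case of a result that also covers every convex Lagrangian $F(Du)$, with no smoothness or growth assumption. As in \cite{LZ,KLWZ}, we work with the function $\log w+F(Du)$. When $F$ is not convex, the maximum principle gives a useful upper bound for $\det D^2u$ only where $|Du|$ is very close to its maximum. We therefore build a barrier whose gradient stays in that range. The curvature of $\p\Omega$ enters both here and in the bound for $u$, and this is how $q_*$ arises. In the H\"older estimate for $w$, the condition $q>0$ is what puts the drift $|Du|^{q-2}Du$ in $L^r$ for some $r>n$.

\subsection{Nonexistence and optimal regularity}
Our second theorem shows that the ranges and the exponent above cannot be improved. It concerns all solutions, with no symmetry assumed.

\begin{thm}[Sharpness]\label{sharp}
Let $\Omega\subset\R^n$ be a bounded, smooth, convex domain, let $Q$ be smooth, and let $\gamma\ne0$.
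\begin{enumerate}
\item[(i)] If $q\le0$, no solution of \eqref{Abreu} has a critical point in $\Omega$. In particular, there is no solution if $\varphi$ is constant on $\p\Omega$.
\item[(ii)] Let $\gamma<0$ and $Q\ge0$. Suppose that $q\ge n$, or that $\p\Omega$ contains a flat disk of dimension $j\geq1$ and $q\ge n+1-j$. Then there is $\psi_0(n,q,\gamma,\Omega,\varphi)>0$ such that \eqref{Abreu} has no solution when $\max_{\p\Omega}\psi\le\psi_0$.
\item[(iii)] Let $q>0$ not be an even integer, and let $x_0\in\Omega$ be a critical point of a solution $u$. Then $u$ is not $C^{2+s}$ near $x_0$ for any $s>q$.
\end{enumerate}
\end{thm}

For $\gamma<0$, the threshold $q_*(\Omega)=n$ is therefore exact on every domain with $k(\Omega)\ge n-2$. This includes all uniformly convex domains and all smooth convex planar domains. For $0\le k\le n-2$, let $g\ge0$ be a smooth, convex, coercive function on $\R^{n-1-k}$ which vanishes on the unit ball. The domain
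\[
\{(y,y')\in\R^{k+1}\times\R^{n-1-k}:\ |y|^2+g(y')<1\}
\]
has $k(\Omega)=k$, and its boundary contains a disk of dimension $n-1-k$. Its threshold is thus exactly $k+2$. Hence $q_*$ is sharp for every $n$ and $k$. We do not determine the threshold of an individual domain that has $k(\Omega)\le n-3$ and no such disk.

\medskip
\noindent{\bf Notation.} Repeated indices are summed, and subscripts on functions denote derivatives. We write $x=(x',x_n)$, $\nu$ for the outer unit normal of $\p\Omega$, and $d_\Omega$ for the diameter of $\Omega$. We fix a point $x_c\in\Omega$. In Sections \ref{presect} and \ref{existsect}, $\Omega$ and $\varphi$ are as in Theorem \ref{main}, and $D^2\varphi\ge c_0I_n$ with $c_0>0$.

Section \ref{presect} contains the transformations of the equation and the Monge--Amp\`ere estimates that we need. Theorem \ref{main} is proved in Section \ref{existsect}, and Theorem \ref{sharp} in Section \ref{sharpsect}.

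\section{Legendre transform and Monge--Amp\`ere estimates}\label{presect}

\subsection{Equivalent forms of the equation}
Let $u\in C^4$ be uniformly convex and $w=(\det D^2u)^{-1}$. Since $u^{ij}=wU^{ij}$ and $D_iU^{ij}=0$, we have
\begin{equation}\label{Ldef}
\calL v:=D_i(u^{ij}v_j)=u^{ij}v_{ij}+u^{ij}v_i(\log w)_j.
\end{equation}
Moreover, for any $C^2$ function $\Gamma$,
\begin{equation}\label{Lid}
\calL\log w=U^{ij}w_{ij},\qquad \calL\big(\Gamma(Du)\big)=\dv\big(D\Gamma(Du)\big)=\tr\big(D^2\Gamma(Du)D^2u\big).
\end{equation}
Let $u^*(y)=\max_{x\in\bom}(x\cdot y-u(x))$ be the Legendre transform of $u$. The second identity in \eqref{Lid} says that $\calL=u^{*ij}D_{y_iy_j}$ in the variable $y=Du(x)$. In particular,
\begin{equation}\label{Lustar}
\calL(x\cdot Du-u)=n.
\end{equation}
The next lemma follows at once from \eqref{Ldef} and \eqref{Lid}. It is due to \cite[Proposition 2.1]{LZ} and \cite[Lemma 2.1]{KLWZ}.

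\begin{lem}\label{forms}
Let $F\in C^2$, $h=\log w+F(Du)$ and $\eta=e^h$. The equation $U^{ij}w_{ij}=-\dv(DF(Du))+Q$ is equivalent to each of
\[
\calL h=Q,\qquad u^{*ij}D_{y_iy_j}h=Q,\qquad u^{ij}\eta_{ij}-DF(Du)\cdot D\eta=\eta Q.
\]
\end{lem}

\subsection{The Monge--Amp\`ere equation on smooth convex domains}
Define
\[
\varrho(x)=\inf\{a>0:\ x-x_c\in a(\Omega-x_c)\}-1.
\]
This function is convex and Lipschitz on $\R^n$, smooth away from $x_c$, and zero on $\p\Omega$.

Let $u$ be convex with $u=\varphi$ on $\p\Omega$. Every supporting affine function of $u$ at $x_0\in\p\Omega$ has the form
\[
\ell_{x_0,t}(x)=\varphi(x_0)+\big(D\varphi(x_0)+t\nu(x_0)\big)\cdot(x-x_0).
\]
The one with the least $t$ is the tangent plane, denoted by $\ell_{x_0}$. The proof below adapts the volume argument of \cite[Proposition 3.2]{S}.

\begin{prop}\label{sep}
Let $u\in C(\bom)$ be convex, with $u=\varphi$ on $\p\Omega$ and $0<\lambda\le\det D^2u\le\Lambda$ in the Aleksandrov sense. Then $|Du|\le C$ and
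\begin{equation}\label{quad}
C^{-1}|x-x_0|^2\le u(x)-\ell_{x_0}(x)\le C|x-x_0|^2\qquad\text{for all }x,x_0\in\p\Omega,
\end{equation}
where $C=C(\lambda,\Lambda,\Omega,\varphi)$.
\end{prop}

\begin{proof}
The function $(\varrho+1)^2$ is convex and $C^{1,1}$, and its Laplacian is at least $2|D\varrho|^2\ge c$. Hence $\underline u=\varphi+A((\varrho+1)^2-1)$ satisfies $\det D^2\underline u\ge cA\ge\Lambda$ for large $A$, and so $u\ge\underline u$. Given $0\neq p\in\p u(x)$, let $x_1\in\p\Omega$ lie on the ray from $x$ in the direction $p$. Then
\[
|p||x_1-x|\le u(x_1)-u(x)\le\underline u(x_1)-\underline u(x)\le C|x_1-x|.
\]
This proves the gradient bound. It follows that $\ell_{x_0}=\ell_{x_0,t}$ with $|t|\le C_0$, which gives the upper bound in \eqref{quad}.

Consider the pairs $(x_0,t)$ with $|t|\le C_0$ such that $\ell_{x_0,t}$ supports some $u$ as in the statement. They form a compact set, by the gradient bound and the weak continuity of Monge--Amp\`ere measures. So it suffices to show, for each such pair, that the nonnegative function $g=(\varphi-\ell_{x_0,t})|_{\p\Omega}$ vanishes only at $x_0$ and has a nondegenerate Hessian there.

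Take $x_0=0$ and $\Omega\subset\{x_n>0\}$. The uniform convexity of $\varphi$ gives
\begin{equation}\label{height}
C_0x_n\ge\tfrac{c_0}2|x|^2-g(x)\qquad\text{on }\p\Omega.
\end{equation}
Since $\det D^2u\ge\lambda$, the convex set $S_\tau=\{0\le u-\ell_{0,t}\le\tau\}$ has volume at most $C\tau^{n/2}$. For small $\tau$ it contains $0$ and the boundary points $X_i$ near $0$ with $X_i'=c\sqrt\tau e_i$, $1\le i\le n-1$.

Suppose that $g(X)=0$ for some $X\ne0$. Then $X\cdot e_n>0$ by \eqref{height}. The simplex with vertices $0,X,X_1,\dots,X_{n-1}$ lies in $S_\tau$ and has volume at least $c\tau^{(n-1)/2}$. This is impossible as $\tau\to0$.

Suppose next that the Hessian of $g$ at $0$ vanishes in the direction $e_1$. Let $X_\pm$ be the boundary points near $0$ with $X'_\pm=\pm re_1$. Since $g\ge0$ is $C^4$, we have $g(X_\pm)\le Cr^4=:\tau$. Then \eqref{height} gives $X_\pm\cdot e_n\ge cr^2$. The simplex with vertices $0,X_+,X_-,X_2,\dots,X_{n-1}$ lies in $S_\tau$ and has volume at least $cr^3\tau^{(n-2)/2}=c\tau^{n/2-1/4}$. This is again impossible.
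\end{proof}

By \eqref{quad}, the following known results apply. They require quadratic separation, but not uniform convexity of $\Omega$.

\begin{thm}[\cite{S,LS}]\label{savin}
Let $u$ be as in Proposition \ref{sep}.
\begin{enumerate}
\item[(a)] If $u\in C^2(\Omega)$, then $\|Du\|_{C^{\alpha_0}(\bom)}\le C$ for some $\alpha_0\in(0,1)$. Moreover, for $x_0\in\p\Omega$, $x\in\bom$ and $r=|x-x_0|\le c$,
\[
cr^2|\log r|^{-2}\le u(x)-\ell_{x_0}(x)\le Cr^2|\log r|^2.
\]
The constants depend only on $\lambda,\Lambda,\Omega,\varphi$.
\item[(b)] If $\det D^2u=f\in C^\alpha(\bom)$, $0<\alpha<1$, then $\|u\|_{C^{2+\alpha}(\bom)}\le C(\alpha,\lambda,\|f\|_{C^\alpha(\bom)},\Omega,\varphi)$.
\end{enumerate}
\end{thm}

Part (a) is a consequence of Savin's localization theorem; see \cite[Proposition 2.6 and Section 4]{LS}. Part (b) is the boundary $C^{2,\alpha}$ estimate of \cite{S}, combined with the interior estimate of \cite{C}.

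Since $\varphi$ is convex, the problem $\det D^2u=f$, $u|_{\p\Omega}=\varphi$ has a unique Aleksandrov solution in $C(\bom)$ for every bounded $f\geq0$ \cite{H}. By (b), this solution is classical and uniformly convex if $f$ is positive and H\"older continuous on $\bom$.

We shall use (a) in the following form. For $\e\in(0,1]$, $x_0\in\p\Omega$ and $x\in\bom$,
\begin{equation}\label{growth}
u(x)-\ell_{x_0}(x)\ge c_\e|x-x_0|^{2+\e},\qquad|Du(x)-Du(x_0)|\le C_\e|x-x_0|^{1-\e}.
\end{equation}
The first inequality extends from small to all distances by convexity. For $x\in\p\Omega$, the second follows by comparing $\ell_x$ and $\ell_{x_0}$ on a nearby interior ball of radius $c|x-x_0|$. For $x\in\Omega$, let $x_1$ be a nearest boundary point and $d=|x-x_1|$. Then $0\le u-\ell_{x_1}\le C_\e d^{2-\e}$ on $B_d(x)$, so $|Du(x)-Du(x_1)|\le C_\e d^{1-\e}$, and we conclude by the boundary case.

\section{Proof of Theorem \ref{main}}\label{existsect}

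We consider Lagrangians of the form
\begin{equation}\label{Fcond}
F=G-H+P,
\end{equation}
where, for some constants $K,K_0>0$, $\sigma\in(0,1)$ and $1<m<q_*(\Omega)$:
\begin{itemize}
\item $G:\R^n\to\R$ is convex;
\item $H(p)=K(1+|p|^2)^{m/2}$;
\item $P\in C(\R^n)\cap C^1(\R^n\setminus\{0\})$ is supported in $B_{K_0}$, and $|DP(p)|\le K_0|p|^{\sigma-1}$.
\end{itemize}
Every convex function has this form. After adding the same large multiple of $H$ to both $G$ and $H$, we may also assume that
\begin{equation}\label{radial}
p\cdot D(H-P)(p)\ge-1\qquad\text{for all }p\neq0.
\end{equation}

\begin{thm}\label{general}
Let $\Omega,\varphi,\psi,Q$ be as in Theorem \ref{main}, and let $F$ satisfy \eqref{Fcond}. Then there is a uniformly convex $u\in C^2(\bom)$ with
\begin{equation}\label{AbreuF}
D_{ij}u^{ij}=-\dv(DF(Du))+Q(x,u)\ \text{ in }\mathcal D'(\Omega),\qquad u=\varphi,\ \ w=\psi\ \text{ on }\p\Omega.
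\end{equation}
If $F\in C^s_{\rm loc}(\R^n)$ for a non-integer $s\in(0,3)$, then $u\in C^{2+s}(\bom)$, with norm bounded in terms of $s$ and the data. For smooth $\varphi$ and $\psi$, this holds for all non-integer $s>0$. Finally, $u$ is smooth near any $x\in\Omega$ such that $F$ is smooth near $Du(x)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=\gamma|p|^q/q$. This function is in $C^s_{\rm loc}$ for all non-integer $s\le q$, and it is smooth if $q$ is an even integer. It remains to check \eqref{Fcond}. Take $P=\chi F$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ near $0$, and $\sigma=\min\{q,1/2\}$. Choose $m=3/2$ if $\gamma>0$, and $m\in(\max\{1,q\},q_*)$ if $\gamma<0$. In each case
\[
D^2((1-\chi)F)\ge-C(1+|p|^2)^{(m-2)/2}I_n.
\]
Hence $G=(1-\chi)F+H$ is convex for large $K$.
\end{proof}

\emph{In Subsections \ref{sub1}--\ref{sub3}, $G$ and $P$ are smooth, and $u\in C^4(\bom)$ is a uniformly convex solution of \eqref{AbreuF}.} Constants are called universal if they depend only on $\Omega,\varphi,\psi,Q,m,K,K_0,\sigma$ and on upper bounds for $|G|$ on balls. They do not depend on $D^2F$. We put
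\[
\kappa=q_*-2\in\{0,\dots,n-2\}.
\]
Thus $m<\kappa+2$. At every point of $\p\Omega$, at least $\kappa$ principal curvatures are bounded below by a positive universal constant.

\subsection{Uniform bound for $u$}\label{sub1}
As in \cite{CW,Le1,Le2}, we test the equation so as to control a boundary integral. We modify the test function to avoid the singularity of $DP$. We also need a new integral estimate for $Du$, to absorb the concave part $-H$.

\begin{lem}\label{ubound}
We have $\|u\|_{L^\infty(\Omega)}\le C$ with $C$ universal.
\end{lem}

\begin{proof}
By convexity, $u\le\max_{\p\Omega}\varphi$. Let $M=-\min u=-u(x^*)$. We may assume that $M$ is large. Convexity also gives
\begin{equation}\label{slope}
Du(x)\cdot(x-x^*)\ge u(x)+M\qquad\text{in }\bom.
\end{equation}
On $\p\Omega$ we have $Du=D\varphi+t\nu$ with $t=(u-\varphi)_\nu$, and \eqref{slope} shows that $t\ge cM$. Let
\[
E=\int_{\p\Omega}U^{\nu\nu}t\,dS,\qquad U^{\nu\nu}:=U^{ij}\nu_i\nu_j=\det\big(D^2\varphi|_{T\p\Omega}+t\,\II\big).
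\]

{\it Step 1.} We claim that
\begin{equation}\label{E1}
M^n+\int_{\p\Omega}|Du|^{\kappa+1}\,dS+|Du(\Omega)|\le CE.
\end{equation}
The first two terms are bounded because $U^{\nu\nu}\ge c(t^\kappa+t^{n-1}\det\II)$ and $\int_{\p\Omega}\det\II\,dS=|\mathbb S^{n-1}|$. For the third, let $u_\theta=\varphi+\theta(u-\varphi)$, $0\le\theta\le1$. Since $t>0$,
\[
\frac d{d\theta}\int_\Omega\det D^2u_\theta\,dx=\int_{\p\Omega}t\det\big(D^2\varphi|_{T\p\Omega}+\theta t\,\II\big)\,dS\le E.
\]
Thus $|Du(\Omega)|\le C+E$. As $M$, and hence $E$, is large, \eqref{E1} follows.

{\it Step 2.} We claim that
\begin{equation}\label{E2}
\int_\Omega|Du|^{\kappa+2}\,dx\le CE\log E.
\end{equation}
Let $s_0=4\|\varphi\|_{L^\infty}+1$. For $s_0\le s\le M$ and $x\in\p\Omega$, let $d_s(x)=\dist(x,\{u\le-s\})$, and consider
\[
y=\frac s{4d_\Omega^2}(x-x_c)+\tau\nu(x),\qquad0<\tau<\frac s{4d_s(x)}.
\]
The function $\xi\mapsto u(\xi)-y\cdot(\xi-x)$ is at least $\min\varphi-s/4>-s/2$ on $\p\Omega$. It is at most $-s/2$ at the point of $\{u\le-s\}$ nearest to $x$. So it has an interior minimum, and $y\in Du(\Omega)$.

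The map $(x,\tau)\mapsto y$ gives exterior normal coordinates for a dilate of $\Omega$, so it is injective. Its Jacobian is
\[
\det\Big(\frac s{4d_\Omega^2}I_{n-1}+\tau\II\Big)\ge cs^{n-1-\kappa}\tau^\kappa\ge cs\tau^\kappa.
\]
Integrating and using \eqref{E1}, we obtain
\begin{equation}\label{ds}
\int_{\p\Omega}(s/d_s)^{\kappa+1}\,dS\le CE/s.
\end{equation}

Now take a chord of $\Omega$ parallel to $e_i$, and split it at the point where $u$ is least. On the piece with endpoint $x\in\p\Omega$, we have $|u_i|\le|Du(x)|$. At the point of this piece where $u=-s\le-s_0$, convexity gives $|u_i|\le2s/d_s(x)$. We write $|u_i|^{\kappa+2}\,|dx_i|=|u_i|^{\kappa+1}\,|du|$ and integrate over all such chords. This gives
\[
\int_\Omega|u_i|^{\kappa+2}\,dx\le C\int_{\p\Omega}|Du|^{\kappa+1}\,dS+C\int_{s_0}^M\int_{\p\Omega}(s/d_s)^{\kappa+1}\,dS\,ds.
\]
Now \eqref{E2} follows from \eqref{E1} and \eqref{ds}.

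{\it Step 3.} Fix a smooth concave function $\beta$ such that $\beta=0$ on $[-s_0,\infty)$ and $\beta'=1$ on $(-\infty,-s_0-1]$. Let
\[
\Theta=u-\varphi+\beta(u+\varphi).
\]
On $\p\Omega$ we have $\Theta=0$ and $\Theta_\nu=t$. In $\Omega$,
\[
|\Theta-2u|\le C,\qquad D^2\Theta\le2D^2u,\qquad D\Theta=(1+\beta')(Du-a),\quad\text{where }a=\frac{1-\beta'}{1+\beta'}D\varphi.
\]
Multiplying the equation by $\Theta$ and integrating by parts, we find
\begin{equation}\label{energy}
\int_{\p\Omega}\psi U^{\nu\nu}t\,dS=\int_\Omega\big(u^{ij}\Theta_{ij}-DF(Du)\cdot D\Theta-Q\Theta\big)\,dx.
\end{equation}
The first term of the integrand is at most $2n$. With $p=Du$, we have
\[
-DG(p)\cdot(p-a)\le G(a)-G(p)\le C(1+|p|),\qquad|DH(p)\cdot(p-a)|\le C(1+|p|^m).
\]
Where $a\ne0$ we have $u\ge-C$. There $|p|>K_0$ by \eqref{slope}, and so $DP(p)=0$. Where $a=0$ we have $|DP(p)\cdot(p-a)|\le C$. Finally, \eqref{Qcond} gives $-Q\Theta\le\e M^n+C_\e$ for every $\e>0$. By \eqref{E1}, \eqref{E2} and H\"older's inequality, \eqref{energy} yields
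\[
E\min_{\p\Omega}\psi\le C_\e+C\e E+C(E\log E)^{m/(\kappa+2)}.
\]
Since $m<\kappa+2$, a small choice of $\e$ bounds $E$, and hence $M$.
\end{proof}

From now on, $|Q(x,u)|\le C$.

\subsection{Gradient and Hessian determinant bounds}\label{sub2}
Let $R=\max_{\bom}|Du|$. We write $H(r)$ for the value of $H$ on $\{|p|=r\}$.

\begin{lem}\label{shell}
There is a universal $C_1$ such that $\det D^2u\le C_1\exp\big(H(R)-H(|Du|)\big)$ in $\Omega$.
\end{lem}

\begin{proof}
We use a variant of the auxiliary functions of Trudinger and Wang \cite{TW1}. Let
\[
v=h-G(Du)=\log w-(H-P)(Du).
\]
By Lemma \ref{forms}, \eqref{Lid} and the convexity of $G$, we have $\calL v\le Q$. Let $A=1+\sup_\Omega|Q(x,u)|$. At an interior minimum of $v-Au$ we would have $Dv=A\,Du$ and $u^{ij}v_{ij}\ge nA$. Then \eqref{Ldef} and \eqref{radial} would give
\[
\calL v=u^{ij}v_{ij}+u^{ij}v_iv_j+D(H-P)(Du)\cdot Dv\ge(n-1)A>Q.
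\]
So the minimum is attained on $\p\Omega$, where $w=\psi$. By Lemma \ref{ubound}, $v\ge-C-H(R)$ in $\Omega$. Since $P$ is bounded, this is the assertion.
\end{proof}

\begin{lem}\label{det}
There are positive universal constants $C,\lambda,\Lambda$ such that $R\le C$ and $\lambda\le\det D^2u\le\Lambda$.
\end{lem}

\begin{proof}
Suppose that $R$ is large. By convexity, $R$ is attained at a boundary point. Take this point as the origin, with $\Omega\subset\{x_n>0\}$, and write
\[
p_0=Du(0)=D\varphi(0)-te_n,\qquad\ell(x)=u(0)+p_0\cdot x.
\]
Convexity along the $x_n$-axis gives $t\ge-C$. Hence $|t-R|\le C$ and $|p_0\cdot e_n|\ge R/2$. Let $\pi$ be the linear projection onto $T=\{x_n=0\}$ along $p_0$. On $\bom$ we have $|\pi x-x|\le2x_n$, and therefore
\begin{equation}\label{proj}
|\pi x|\le3|x|,\qquad\varrho(\pi x)\le\varrho(x)+Cx_n\le Cx_n.
\end{equation}

We need a lower bound for the Hessian of $\varrho|_T$. At $X\in T$, the vector $X-x_c$ lies in the kernel of $D^2\varrho(X)$. It is transversal both to $T$ and to the level set of $\varrho$ through $X$, which is a dilate of $\p\Omega$. So $D^2(\varrho|_T)(X)$ has the same rank as the second fundamental form of that level set, namely at least $\kappa$. By compactness, it has $\kappa$ eigenvalues bounded below by a positive constant for $|X|\le3d_\Omega$, uniformly in the choice of boundary point.

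On $\Omega_\delta=\Omega\cap\{x_n<\delta\}$, consider the convex function
\[
b=\ell+\e t\varrho(\pi x)+\e|\pi x|^2+A(\delta x_n+x_n^2),\qquad\delta=\frac{2(\|u-\varphi\|_{L^\infty}+1)}t,\quad A=A_0R^{-\kappa}.
\]
Note that $\varphi\ge\ell+tx_n+c_0|x|^2/2$ in $\bom$. By \eqref{proj}, we can fix a small universal $\e$ such that $b\le\varphi-tx_n/2$ in $\Omega_\delta$, provided $2A\delta\le t/4$. Then $b\le u$ on $\p\Omega_\delta$.

The change of variables $x\mapsto((\pi x)',x_n)$ has determinant one. Hence
\[
\det D^2b=2A\det\big(\e tD^2(\varrho|_T)(\pi x)+2\e I_{n-1}\big)\ge cA_0.
\]
Fix $A_0$ so that $cA_0>3C_1$. The condition $2A\delta\le t/4$ then holds for large $R$. Since $\pi p_0=0$, we have $p_0\cdot Db\ge R^2-3A\delta R$, and thus $|Db|\ge R-3A\delta$. Consequently
\[
H(R)-H(|Db|)\le CR^{m-1}A\delta\le CR^{m-\kappa-2}\le1
\]
for large $R$.

At an interior maximum of $b-u$ we would have $Du=Db$ and $\det D^2u\ge\det D^2b>3C_1$, contradicting Lemma \ref{shell}. So $b\le u$ in $\Omega_\delta$. On the other hand, $\varrho|_T$ attains its minimum value $0$ at the origin. Hence $b(0)=u(0)$ and $b_n(0)=u_n(0)+A\delta$, which is incompatible with $b\le u$. This proves $R\le C$.

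Lemma \ref{shell} now gives $\det D^2u\le\Lambda$. For the lower bound we argue as in \cite{LZ}. By \eqref{Lustar}, $\calL\big(h+C(x\cdot Du-u)\big)\ge0$ for a large universal $C$. The maximum principle gives $h\le C$, and hence $w\le C$.
\end{proof}

\subsection{H\"older estimate for $w$}\label{sub3}
We use the interior estimate of Caffarelli and Guti\'errez \cite{CG}, in the inhomogeneous form found in \cite{TW2} and \cite[Chapter 12]{Le4}. Let $\phi\in C^2$ be convex, with $\det D^2\phi$ between two positive constants. Suppose that the section
\[
S=\{y:\ \phi(y)<\phi(y_0)+D\phi(y_0)\cdot(y-y_0)+\tau\}
\]
is compactly contained in the domain of $\phi$, and that $B_1\subset S\subset B_n$. If $\phi^{ij}v_{ij}=f$ in $S$, then
\begin{equation}\label{CG}
|v(y)-v(y_0)|\le C\big(\|v\|_{L^\infty(S)}+\|f\|_{L^\infty(S)}\big)|y-y_0|^{\alpha_1}\qquad\text{in }S.
\end{equation}
Here $C$ and $\alpha_1>0$ depend only on $n$ and the determinant bounds.

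\begin{lem}\label{holder}
There are universal $\alpha\in(0,1)$ and $C$ such that $\|h\|_{C^\alpha(\bom)}+\|u\|_{C^{2+\alpha}(\bom)}\le C$.
\end{lem}

\begin{proof}
By Lemma \ref{det}, $h$ is bounded and Theorem \ref{savin} applies. In particular, $\|F(Du)\|_{C^{\sigma\alpha_0}(\bom)}\le C$. Fix $r\in(n,n/(1-\sigma))$, and put $\mu=1-n/r$ and ${\bf b}=DF(Du)$. The change of variables $y=Du(x)$ gives
\begin{equation}\label{drift}
\int_\Omega|{\bf b}|^r\,dx\le\lambda^{-1}\int_{B_R}|DF|^r\,dy\le C,\qquad\text{so that}\quad\|{\bf b}\|_{L^n(\Omega\cap B_\delta(x_0))}\le C\delta^\mu.
\end{equation}

{\it Step 1: boundary estimate.} Let $0\in\p\Omega$ and $\Omega\subset\{x_n>0\}$. Apply \eqref{growth} with $\e=\mu/(2n)$. For small $\delta$, let $a=c_\e\delta^\e/2$, and define $A$ by $2^na^{n-1}A=\Lambda$. In $D=\Omega\cap B_\delta$, consider the following small-scale version of the supersolution in \cite{LS}:
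\[
Z=\frac1{a\delta^2}\Big(u-\ell_0-a|x'|^2+A(\delta x_n-x_n^2)\Big).
\]
By \eqref{quad} and \eqref{growth}, we have $Z\ge0$ on $\p D$ and $Z\ge1$ on $\bom\cap\p B_\delta$. Also
\[
Z(0)=0,\qquad|DZ|\le C\delta^{-1-n\e}=C\delta^{-1-\mu/2}\quad\text{in }D.
\]
The arithmetic--geometric mean inequality gives
\[
a\delta^2u^{ij}Z_{ij}\le n-n(\Lambda/\det D^2u)^{1/n}\le0.
\]

Let $\zeta=\pm(\eta-\eta(0))-\|\eta\|_{L^\infty}Z$, where $\eta=e^h$. Since $\eta=\psi e^{F(Du)}$ on $\p\Omega$, we have $\zeta\le C\delta^{\sigma\alpha_0}$ on $\p D$. By Lemma \ref{forms},
\[
u^{ij}\zeta_{ij}-{\bf b}\cdot D\zeta\ge-C-C\delta^{-1-\mu/2}|{\bf b}|\qquad\text{in }D.
\]
We apply the Aleksandrov--Bakelman--Pucci estimate \cite[Theorem 9.1]{GT}. It involves the coefficients only through a lower bound for $\det(u^{ij})$ and the scale invariant norm $\|{\bf b}\|_{L^n}$. With \eqref{drift}, it gives
\[
\zeta\le C\delta^{\sigma\alpha_0}+C\delta\big(\delta+\delta^{-1-\mu/2}\delta^\mu\big)\le C(\delta^{\sigma\alpha_0}+\delta^{\mu/2})\qquad\text{in }D.
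\]
If $|x|=\delta^2$, then $Z(x)\le C\delta^{1/2}$. Hence, for a universal $\alpha_2>0$,
\begin{equation}\label{bdry}
|h(x)-h(x_0)|\le C|x-x_0|^{\alpha_2}\qquad\text{for all }x\in\bom,\ x_0\in\p\Omega.
\end{equation}

{\it Step 2: interior estimate.} Let $x\in\Omega$, $d=\dist(x,\p\Omega)$ and $y=Du(x)$. If $x_0\in\p\Omega$ and $y_0=Du(x_0)$, then \eqref{growth} gives
\[
u^*(y_0)-u^*(y)-x\cdot(y_0-y)=u(x)-\ell_{x_0}(x)\ge cd^3.
\]
Thus the section $S$ of $u^*$ at $y$ of height $cd^3/2$ is compactly contained in $Du(\Omega)\subset B_R$. Since $u^*$ is Lipschitz, $S$ contains a ball of radius $c'd^3$ about $y$. So the linear part $L$ of an affine map normalizing $S$ satisfies $\|L\|\le Cd^{-3}$ and $|\det L|\ge c$.

Transform $u^*$ by this map and multiply it by $|\det L|^{2/n}$, which preserves its Hessian determinant. The right hand side of $u^{*ij}D_{y_iy_j}h=Q$ becomes $|\det L|^{-2/n}Q$, which is bounded. By \eqref{CG} and Theorem \ref{savin}(a),
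\begin{equation}\label{int}
|h(\tilde x)-h(x)|\le C\big(d^{-3}|Du(\tilde x)-y|\big)^{\alpha_1}\le C\big(d^{-3}|\tilde x-x|^{\alpha_0}\big)^{\alpha_1}
\end{equation}
whenever $Du(\tilde x)\in S$. For the remaining $\tilde x\in\bom$, \eqref{int} holds because $h$ is bounded.

We use \eqref{int} when $d\ge|\tilde x-x|^{\alpha_0/6}$. Otherwise we use \eqref{bdry} at a boundary point nearest to $x$. This gives a universal H\"older bound for $h$ on $\bom$, and hence for $\det D^2u=e^{F(Du)-h}$. Theorem \ref{savin}(b) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
{\it Step 1: smooth $G$ and $P$.} Given $g\in C^{1/2}(\bom)$, let $u\in C^{2+1/2}(\bom)$ be the uniformly convex solution of
\[
\det D^2u=e^{-g}\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\p\Omega.
\]
By \cite[Theorems 8.33 and 8.34]{GT}, there is a unique weak solution $h\in C^{1+1/2}(\bom)$ of
\begin{equation}\label{linear}
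D_i(u^{ij}h_j)=Q(x,u)\ \text{ in }\Omega,\qquad h=\log\psi+F(Du)\ \text{ on }\p\Omega.
\end{equation}
Set $\mathcal Tg=h-F(Du)$. The map $\mathcal T$ sends bounded subsets of $C^{1/2}(\bom)$ to bounded subsets of $C^{1+1/2}(\bom)$. So it is compact on $C^{1/2}(\bom)$. It is continuous by these bounds and the uniqueness of $u$ and $h$.

Suppose that $g=\theta\mathcal Tg$ with $\theta\in[0,1]$. Then $g\in C^{1+1/2}(\bom)$. Schauder theory gives successively $u\in C^{3+1/2}(\bom)$, $g\in C^{2+1/2}(\bom)$ and $u\in C^{4+1/2}(\bom)$. By Lemma \ref{forms}, $u$ solves \eqref{AbreuF} with data $(\theta F,\theta Q,\psi^\theta)$. Since
\[
\theta F=(\theta G+(1-\theta)H)-H+\theta P,
\]
the preceding estimates hold uniformly in $\theta$. Lemma \ref{holder} bounds $u$ in $C^{2+\alpha}(\bom)$, and \eqref{linear} then bounds $g$ in $C^1(\bom)$. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, $\mathcal T$ has a fixed point. This gives a $C^4(\bom)$ solution of \eqref{AbreuF}.

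{\it Step 2: approximation.} Mollify $G$ and $P$, and let $F_\e=G_\e-H+P_\e$. These functions satisfy \eqref{Fcond} with constants independent of $\e\in(0,1)$. Indeed, $|DP_\e(p)|\le C(|p|+\e)^{\sigma-1}$. Moreover, $F_\e\to F$ locally uniformly and in $W^{1,1}_{\rm loc}$.

Let $u_\e$ be the solutions from Step 1. By Lemmas \ref{det} and \ref{holder}, a subsequence converges in $C^2(\bom)$ to a uniformly convex $u\in C^{2+\alpha}(\bom)$ that satisfies both boundary conditions. For $\phi\in C_c^\infty(\Omega)$,
\[
\int_\Omega DF_\e(Du_\e)\cdot D\phi\,dx=\int DF_\e(y)\cdot\big[(w_\e D\phi)\circ(Du_\e)^{-1}\big](y)\,dy.
\]
The fields in brackets, extended by zero, converge uniformly and are supported in a fixed ball. So we can pass to the limit and obtain \eqref{AbreuF}. By the interior $C^{1,\alpha}$ estimates \cite[Theorem 8.32]{GT}, the function $h=\log w+F(Du)$ belongs to $C^1(\Omega)\cap C(\bom)$ and solves \eqref{linear} weakly in the interior.

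{\it Step 3: regularity.} Let $F\in C^s_{\rm loc}$. Suppose that $u\in C^{2+a}(\bom)$ for a non-integer $a>0$, and let $0<a'\le\min\{s,a+1\}$ be a non-integer. Then $F(Du)\in C^{a'}(\bom)$, and the coefficients in \eqref{linear} are uniformly elliptic and of class $C^a$.

It follows that $h\in C^{a'}(\bom)$. For $a'>1$, this is Schauder theory for divergence form equations. For $a'<1$, it follows by interpolating between the maximum principle and the $C^{1+\alpha}$ estimate for the Dirichlet problem. Therefore $\det D^2u=e^{F(Du)-h}\in C^{a'}(\bom)$. Theorem \ref{savin}(b), followed by Schauder theory if $a'>1$, gives $u\in C^{2+a'}(\bom)$.

After finitely many steps we reach $u\in C^{2+s}(\bom)$, with an estimate. The interior version of this argument proves the last assertion of the theorem. \qed

\section{Proof of Theorem \ref{sharp}}\label{sharpsect}

Let $u$ be a solution of \eqref{Abreu}. Put $F=\gamma|p|^q/q$ if $q\ne0$, and $F=\gamma\log|p|$ if $q=0$. Away from the critical point of $u$, the function $h=\log w+F(Du)$ satisfies the uniformly elliptic equation $\calL h=Q$.

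If $q>0$, then $h$ is bounded. Since a point has zero capacity, $h$ is then a weak solution in all of $\Omega$, and so it is locally H\"older continuous. By \cite{C}, $u\in C^{2+\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$, and the interior version of Step 3 above applies. In particular, $u\in C^4(\Omega)$ when $q\ge2$.

\subsection{Critical points}
\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Suppose that $Du(x_0)=0$ with $x_0\in\Omega$. Choose $A>\sup|Q(x,u)/\gamma|$ and let
\[
v=h/\gamma-A(x\cdot Du-u).
\]
Since $q\le0$, we have $v\to-\infty$ at $x_0$, while $v$ is bounded outside every neighborhood of $x_0$. Away from $x_0$,
\[
u^{ij}v_j=\gamma^{-1}D_ju^{ij}+|Du|^{q-2}u_i-Ax_i.
\]
Hence, for every $\phi\in C^2_c(\Omega)$ that is constant near $x_0$, \eqref{weak} gives
\[
\int_\Omega u^{ij}v_j\phi_i\,dx=\int_\Omega(nA-Q/\gamma)\phi\,dx.
\]
Take $\phi=\chi(v)$, where $\chi$ is smooth and nonincreasing, equals $1$ near $-\infty$, and vanishes above a sufficiently negative level. The left hand side is nonpositive and the right hand side is positive, a contradiction.
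\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Suppose that $u\in C^{2+s}$ near $x_0$ with $s>q$. We may assume that $s$ is not an integer. Then $\log w\in C^s$ near $x_0$, and $h\in C^{1+s}$ there by Schauder theory. So $F(Du)\in C^s$ near $x_0$. Since $Du$ is a local $C^{1+s}$ diffeomorphism, $|p|^q$ is $C^s$ near $p=0$. This is false.
\end{proof}

\subsection{An inequality on normalized sections}
Part (ii) rests on the following lemma. It assumes no upper bound for the Hessian determinant.

\begin{lem}\label{key}
Let $S$ be a convex domain with $B_1\subset S\subset B_n$. Let $v\in C^4(\overline S)$ be uniformly convex, with $v=0$ on $\p S$ and $\min v=-1$. Put $f=D_{ij}v^{ij}$ and $c_n=1/(32n^2)$. Assume that, for some $N_0,A>0$,
\[
\det D^2v\ge1/N_0\ \text{ and }\ f\ge0\ \text{ in }S,\qquad f\ge Av_{nn}\ \text{ in }\{v_n\le-c_n\}.
\]
Then $A\le C(n)N_0$.
\end{lem}

\begin{proof}
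Constants in this proof depend only on $n$. Let $z=\log(N_0\det D^2v)\ge0$. By \eqref{Lid}, $-D_i(v^{ij}z_j)=f$. We write $|\nabla g|^2=v^{ij}g_ig_j$, and $V$ for the cofactor matrix of $D^2v$.

{\it Step 1: a family of vertical segments.} By convexity, $v\le-1/(4n)$ and $|Dv|\le2$ in $B_{1/2}$. In particular, $\int_{B_{1/2}}\det D^2v\,dx\le C$. Hence there is a set $\mathcal E\subset\{|x'|<1/4\}$, of $(n-1)$-dimensional measure at least $c$, such that each vertical line over $\mathcal E$ contains a point $x^0\in B_{1/2}$ with $\det D^2v(x^0)\le C_2$. Put $N=C_2N_0$. Then $1\le e^{z(x^0)}\le N$, so $N\ge1$ and $z(x^0)\le N$.

On such a line, the set
\[
I=\{v\le-1/(8n),\ |v_n|\le2\}
\]
is an interval. It contains $x^0$ and the minimum point of $v$ on the line. Moving down from that minimum point, we have $v\le-1/(4n)+4nc_n=-1/(8n)$ as long as $v_n\ge-2c_n$. So $I$ contains an interval $J$ on which $v_n$ increases from $-2c_n$ to $-c_n$.

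For $x\in I$ and a unit vector $e'\in\R^{n-1}$, convexity gives
\[
0\ge v(x'+e'/2,0)\ge-1+\tfrac12D_{x'}v(x)\cdot e'-2n.
\]
Thus $|Dv|\le4n+4$ on $I$.

{\it Step 2: an energy estimate.} Let $\Sigma=S\cap\{|Dv|<4n+5\}$. We have
\begin{equation}\label{slices}
\int_\Sigma(\Delta v+\tr V)\,dx\le C.
\end{equation}
Indeed, fix $i$. The bound for $v_{ii}$ holds because $v_i$ is monotone on lines parallel to $e_i$. The bound for $V^{ii}$ holds because, on each slice $\{x_i=\text{const}\}$, $V^{ii}$ is the Jacobian of the injective map $(v_j)_{j\ne i}$.

Let $\xi=\chi_1(v)\chi_2(Dv)$, where $\chi_1$ and $\chi_2$ are smooth cutoffs. We take $\chi_1=1$ below $-1/(8n)$ and $\chi_1=0$ above $-1/(16n)$. We take $\chi_2=1$ on $\overline{B_{4n+4}}$, with support in $B_{4n+5}$. Then $\xi$ has compact support in $\Sigma$ and equals $1$ on every $I$. Since $(v^{ij})=N_0e^{-z}V$,
\begin{equation}\label{cut}
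|\nabla\xi|^2\le C\big(N_0e^{-z}\tr V+\Delta v\big)\qquad\text{in }\Sigma.
\end{equation}
The decreasing function $\beta(z)=N/(N+z)+e^{-z}$ satisfies
\[
\beta^2/|\beta'|\le\min\{4e^z,\ N+1\}\qquad\text{for }z\geq0.
\]
We test the equation for $z$ with $\beta(z)\xi^2$ and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{cacc}
\int_S\xi^2\Big(\beta f+\frac12|\beta'||\nabla z|^2\Big)dx\le2\int_S\frac{\beta^2}{|\beta'|}|\nabla\xi|^2\,dx\le CN.
\end{equation}
In the last step we used the bound $4e^z$ on the first term of \eqref{cut}, the bound $N+1$ on the second, and then \eqref{slices}.

{\it Step 3: conclusion.} Note that $|\nabla z|^2\ge z_n^2/v_{nn}$. By \eqref{cacc}, some vertical line over $\mathcal E$ satisfies
\[
\int_J\frac{Av_{nn}}{N+z}\,dx_n+\int_I\frac{(D_n\log(N+z))^2}{v_{nn}}\,dx_n\le C.
\]
Since $\int_Iv_{nn}\,dx_n\le4$, the second term bounds the oscillation of $\log(N+z)$ on $I$. As $z(x^0)\le N$, it follows that $N+z\le CN$ on $I$. The first term now gives $c_nA\le CN$.
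\end{proof}

\subsection{Proof of Theorem \ref{sharp}(ii)}
In both cases $q\ge2$. Suppose that $u$ is a solution, and let $\bar\psi=\max_{\p\Omega}\psi$. Constants below depend only on $n,q,\gamma,\Omega,\varphi$. We use the equation only through the inequality
\begin{equation}\label{subsol}
D_{ij}u^{ij}=U^{ij}w_{ij}\ge|\gamma||Du|^{q-2}\Delta u\ge0.
\end{equation}
We may therefore add a constant to $u$ and assume that $1\le u\le C_0$ on $\p\Omega$. By the maximum principle, $w\le\bar\psi$. Comparison with a quadratic polynomial then gives
\begin{equation}\label{deep}
M:=-\min u\ge c\bar\psi^{-1/n}-C_0.
\end{equation}

Choose coordinates with $0\in\p\Omega$ and $\Omega\subset\{x_n>0\}$. For a set $X\subset\R^n$, let $|X'|$ be the $(n-1)$-dimensional measure of its orthogonal projection onto $\{x_n=0\}$. Let $\lambda\ge0$ be such that
\[
\tau:=-\min_{\bom}(u+\lambda x_n)\ge2C_0,
\]
and let $S=\{u+\lambda x_n<0\}\Subset\Omega$. By John's lemma, there is an affine map $T$ with $B_1\subset TS\subset B_n$. After composing with a rotation, its linear part $L$ satisfies $Le_n=e_n/\delta$ for some $\delta>0$. The convex set $S$ contains a vertical segment of length $2\delta$, and so
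\[
\delta\le d_\Omega,\qquad|\det L|^{-1}\ge c|S|\ge c\delta|S'|.
\]

Define $v$ on $TS$ by $v(Tx)=(u(x)+\lambda x_n)/\tau$. At corresponding points,
\[
\det D^2v\ge\frac1{\bar\psi\tau^n(\det L)^2},\qquad D_{ij}v^{ij}=\tau D_{ij}u^{ij},\qquad u_n=\frac\tau\delta v_n-\lambda,\qquad u_{nn}=\frac\tau{\delta^2}v_{nn}.
\]
In particular, $|Du|\ge c(\lambda+\tau)$ where $v_n\le-c_n$. By \eqref{subsol}, Lemma \ref{key} applies with
\[
N_0=\bar\psi\tau^n(\det L)^2,\qquad A=c(\lambda+\tau)^{q-2}\tau^2\delta^{-2}.
\]
It gives $(\lambda+\tau)^{q-2}|S'|^2\le C\bar\psi\tau^{n-2}$.

Let $X=\bom\cap\{\lambda x_n<\tau/2\}$. On $X$ we have $u+\lambda x_n<\tau$. So $S$ contains the midpoint of any point of $X$ and the minimum point of $u+\lambda x_n$. Hence $|S'|\ge2^{1-n}|X'|$, and
\begin{equation}\label{necessary}
(\lambda+\tau)^{q-2}|X'|^2\le C\bar\psi\,\tau^{n-2}.
\end{equation}
Assume now that $\bar\psi$ is so small that $M\ge2C_0+d_\Omega$, which is possible by \eqref{deep}.

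{\it Case 1: $q\ge n$.} Take $\lambda=0$, so that $\tau=M$ and $X=\bom$. Then \eqref{necessary} gives $1\le M^{q-n}\le C\bar\psi$.

{\it Case 2: $\p\Omega$ contains a $j$-dimensional disk and $q\ge n+1-j$.} Place the origin at the center of the disk, which then lies in $\{x_n=0\}$. The function $\lambda\mapsto\min_{\bom}(u+\lambda x_n)$ is $d_\Omega$-Lipschitz, equals $-M$ at $\lambda=0$, and is positive for large $\lambda$. So there is $\lambda\ge1$ for which $\tau=2C_0$.

The convex set $X$ contains the disk. By the interior ball condition at $0$, its projection also contains an $(n-1)$-dimensional ball of radius $c\lambda^{-1/2}$ about the origin. Therefore $|X'|\ge c\lambda^{-(n-1-j)/2}$, and \eqref{necessary} gives $1\le\lambda^{q-(n+1-j)}\le C\bar\psi$.

In both cases, $\bar\psi$ is bounded below by a positive constant. This completes the proof. \qed

\end{document}
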